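\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb,xspace,booktabs}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sol}{opt}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\minwspd}{\textsc{minWSPD}\xspace}
\crefname{observation}{Observation}{Observations}
\Crefname{observation}{Observation}{Observations}

\title{Minimum Well-Separated Pair Decompositions: Approximation Schemes and Hardness}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Minimum WSPDs: Approximation Schemes and Hardness}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
A well-separated pair decomposition (WSPD) of $n$ points covers all pairs of points by \emph{dumbbells} $\{X,Y\}$ in which neither side has diameter above $\eps\cdot\dist(X,Y)$. Buchin et al.\ asked whether the minimum number of dumbbells can be approximated within $1+\delta$ in $\R^d$ for $d\ge2$. Da Fonseca recently gave a $40$-approximation in the plane for $\eps\le1/16$, and a scheme that reaches $1+\delta$ by relaxing $\eps$.

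We answer the question in every dimension, without relaxing $\eps$. In the plane, we give a \emph{polynomial-time approximation scheme} whose running time $f(\delta)\,n^{O(1/\delta^8)}$ holds for all $\eps\in(0,1)$. For $d\ge3$, no such scheme exists unless P${}={}$NP: it is \emph{NP-hard} to achieve any factor below $4/3$. If $\eps$ is fixed, however, there is an approximation scheme in every fixed dimension. All three results hold both when pairs may be covered several times and when each must be covered exactly once.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a set $P\subset\R^d$ of $n\ge2$ points, where $d$ is a constant, and a parameter $\eps\in(0,1)$. The Euclidean distance between $x$ and $y$ is denoted by $\|xy\|$, and $\dist(X,Y)$ is the smallest distance from a point of $X$ to a point of $Y$. Two disjoint nonempty subsets $X,Y$ of $P$ are the \emph{sides} of the \emph{dumbbell} $\{X,Y\}$, which \emph{covers} the set of pairs $X\otimes Y=\{\{x,y\}:x\in X,\ y\in Y\}$. The dumbbell is \emph{$\eps$-separated} if $\diam(X)$ and $\diam(Y)$ are both at most $\eps\dist(X,Y)$.

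A collection of $\eps$-separated dumbbells is a \emph{cover} $\eps$-WSPD if it covers every pair of points of $P$ at least once, and a \emph{partition} $\eps$-WSPD if it covers every pair exactly once. Callahan and Kosaraju~\cite{CK95} showed that $O(n/\eps^d)$ dumbbells always suffice. Spanners and other structures derived from a WSPD are as large as the WSPD, which motivates the problem \minwspd: given $P$ and $\eps$, find an $\eps$-WSPD with the fewest dumbbells. The problem has a cover version and a partition version. Our proofs treat the two together, and $\opt$ is the optimum of the version under consideration.

\subparagraph*{Previous work.}
Buchin et al.~\cite{BCHKLPRW26} defined \minwspd and proved it NP-hard in the plane, with $\eps$ in the input. They obtained a factor $2^{O(d)}$ in $\R^d$ and a polynomial-time approximation scheme (PTAS) for covers on the line, and they asked for a $(1+\delta)$-approximation for $d\ge2$. Da Fonseca~\cite{Fon26} gave explicit factors in the plane: $40$ for covers when $\eps\le1/16$, by a sweep, and $529$ (or $252$ in expectation) for partitions when $\eps\le1/5$, by a quadtree. The last two hold even against the cover optimum.

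Other algorithms relax the separation. The first is due to Har-Peled, Raichel, and Robson~\cite{HRR25}. The strongest is the bicriteria scheme of~\cite{Fon26bicriteria}, which outputs a cover $(1+\delta)\eps$-WSPD of size at most $(1+\delta)\opt$ and leaves the question of Buchin et al.\ open. One can restore the separation by cutting every side into parts of smaller diameter. Three parts are enough in the plane~\cite{Gal53} and four in $\R^3$~\cite{Gru57}, so that scheme implies the factors $9+\delta$ and $16+\delta$ for covers. We know of no better factors, and of no earlier constant-factor hardness in fixed dimension.

A related problem is to split a point set into few clusters of diameter at most $1$. In the plane, the clusters may be assumed linearly separable~\cite{CRW91}, which leads to approximation schemes~\cite{DP11,PS12}. This does not apply to dumbbells, whose sides overlap and are also constrained by their distance. With three clusters, the problem is NP-hard in unbounded dimension~\cite{FKKPZ23}.

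\subparagraph*{Our results.}
\Cref{tab:results} compares the following results with the earlier ones. Each holds for both versions of \minwspd.
\begin{enumerate}
\item \textbf{A PTAS in the plane} (\cref{thm:plane}). For all $\eps\in(0,1)$ and $\delta\in(0,1]$, we compute an $\eps$-WSPD of size at most $(1+\delta)\opt$ in $f(\delta)\,n^{O(1/\delta^8)}$ time. The main tool is an exact algorithm that covers the pairs between two linearly separated sets by a constant number of dumbbells (\cref{thm:exact}).
\item \textbf{A PTAS for fixed $\eps$ in every dimension} (\cref{thm:fixed}). In $\R^d$, the same size is reached in $f(d,\eps,\delta)\,n^{O(1/(\delta^2\eps^d))}$ time.
\item \textbf{No PTAS in $\R^3$} (\cref{thm:hard}). If $\eps$ is part of the input, every factor below $4/3$ is NP-hard to achieve. Factors below $10/9$ are NP-hard even if $1/\eps$ and the coordinates are polynomially bounded integers. On the way, we show that splitting a set in $\R^3$ into three clusters of diameter at most $1$ is NP-hard.
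\end{enumerate}
The schemes are of theoretical interest, and the algorithms of~\cite{Fon26} are far faster. We count time in the real RAM with floor and logarithm. On rational inputs, the bit complexity is larger by a factor polynomial in the input length.

\begin{table}[htb]
\centering\small\setlength{\tabcolsep}{4pt}
\caption{Approximability of \minwspd. Factors of the running times that do not depend on $n$ are omitted.}
\label{tab:results}
\begin{tabular}{llllll}
\toprule
Setting & Version & Factor & Separation & Time & Reference\\
\midrule
$\R^1$ & cover & $1+\delta$ & $\eps$ & $n^{O(1/\delta^2)}$ & \cite{BCHKLPRW26}\\
$\R^d$ & both & $2^{O(d)}$ & $\eps$ & polynomial & \cite{BCHKLPRW26}\\
$\R^2$, $\eps\le1/16$ & cover & $40$ & $\eps$ & $n^2\log n$ & \cite{Fon26}\\
$\R^2$, $\eps\le1/5$ & both & $529$ & $\eps$ & $n\log n+\opt$ & \cite{Fon26}\\
$\R^d$ & cover & $1+\delta$ & $(1+\delta)\eps$ & $n^6$ & \cite{Fon26bicriteria}\\
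\addlinespace[2pt]
$\R^2$ & both & $1+\delta$ & $\eps$ & $n^{O(1/\delta^8)}$ & \cref{thm:plane}\\
$\R^d$ & both & $1+\delta$ & $\eps$ & $n^{O(1/(\delta^2\eps^d))}$ & \cref{thm:fixed}\\
$\R^d$, $d\ge3$ & both & $4/3-\delta$ & $\eps$ & NP-hard & \cref{thm:hard}\\
\bottomrule
\end{tabular}
\end{table}

The exact algorithm is in \cref{sec:exact}, and \cref{sec:plane} turns it into the planar scheme. \Cref{sec:fixed} treats fixed $\eps$, which also settles the large values of $\eps$ in the plane. \Cref{sec:hard} proves the hardness.

\section{Exact Algorithm for Separated Sets}
\label{sec:exact}

A \emph{solution} for a set $E$ of pairs is a collection of $\eps$-separated dumbbells that covers no pair outside $E$ and covers every pair of $E$ at least once (exactly once in the partition version). Let $\sol(E)$ be the minimum size of a solution. Note that an $\eps$-separated dumbbell stays so if points are removed from its sides.

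\begin{theorem}\label{thm:exact}
Let $A,B\subset\R^2$ have $n$ points in total and lie strictly on opposite sides of a line. For every $\eps$ and $k$, we can find a minimum solution for $A\otimes B$, or report that $\sol(A\otimes B)>k$, in $2^{2^{O(k)}}n^{O(k^2)}$ time.
\end{theorem}

We do not enumerate dumbbells. Instead, we express all distance conditions as choices between parallel half-planes, and we process these choices by slope.

\subparagraph*{Conflicts.}
Take the separating line $V$ as the vertical axis. For $\ell>0$, a pair $\{x,y\}\subseteq A\cup B$ is an \emph{$\ell$-conflict} if $x$ and $y$ are on the same side of $V$ and $\|xy\|>\eps\ell$, or on different sides and $\|xy\|<\ell$. Let $X\subseteq A$ and $Y\subseteq B$ be nonempty. If $X\cup Y$ contains no $\ell$-conflict, then $\{X,Y\}$ is $\eps$-separated. The converse holds for $\ell=\dist(X,Y)$. The \emph{lift} of $p=(p_1,p_2)$ is the planar point $\hat p=(p_2,\,p_1^2+p_2^2)$.

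\begin{lemma}\label{lem:conflict}
For every $\ell$-conflict $\{x,y\}$, there are closed half-planes $h_x\ni\hat x$ and $h_y\ni\hat y$ with parallel boundaries and the following property. If $x',y'\in A\cup B$ are on the same sides of $V$ as $x$ and $y$, respectively, and $\hat x'\in h_x$ and $\hat y'\in h_y$, then $\{x',y'\}$ is an $\ell$-conflict.
\end{lemma}
\begin{proof}
For $w=(0,s)\in V$, the squared distance $\|pw\|^2=(p_1^2+p_2^2)-2sp_2+s^2$ is a nonconstant affine function of $\hat p$. Hence an upper or lower bound on $\|pw\|$ confines $\hat p$ to a half-plane whose slope depends only on $w$.

If $x$ and $y$ are on different sides, let $w$ be the point where the segment $xy$ crosses $V$. Define $h_x$ by $\|x'w\|\le\|xw\|$ and $h_y$ by $\|y'w\|\le\|yw\|$. Then $\|x'y'\|\le\|xw\|+\|wy\|=\|xy\|<\ell$.

Now let $x$ and $y$ be on the same side. If the line $xy$ meets $V$ at a point $w$, name the points so that $x$ is between $w$ and $y$. Define $h_x$ by $\|x'w\|\le\|xw\|$ and $h_y$ by $\|y'w\|\ge\|yw\|$. Then $\|x'y'\|\ge\|yw\|-\|xw\|=\|xy\|>\eps\ell$. If the line is vertical, with $x_2<y_2$, use $x_2'\le x_2$ and $y_2'\ge y_2$ instead.
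\end{proof}

\subparagraph*{Half-plane selection.}
An instance of \emph{half-plane selection} has $m$ colors, $n$ points of the plane (which may coincide), and $N$ \emph{choices}. Each point $p$ has a family $\mathcal L_p$ of allowed sets of colors. Each choice consists of two closed half-planes with parallel boundaries, and each half-plane has a color. A \emph{selection} picks one half-plane from every choice. The \emph{type} of $p$ is the set of colors of the picked half-planes that contain $p$. The selection is \emph{feasible} if the type of every point $p$ belongs to $\mathcal L_p$.

A subset of the plane is \emph{NE-closed} if it is preserved by moving a point up or right, and \emph{NW-closed} if it is preserved by moving a point up or left. A set is \emph{constant} on a set of points if it contains all or none of them.

\begin{lemma}\label{lem:grid}
Let $Q\subset\R^2$ be finite, let $U_1,\dots,U_r$ be NE-closed, and let $W_1,\dots,W_r$ be NW-closed. There is a grid of at most $r^2$ vertical and $r^2$ horizontal lines that avoid $Q$ such that, on the points of $Q$ in any one cell, all the $U_i$ are constant or all the $W_j$ are constant.
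\end{lemma}
\begin{proof}
Fix $i$ and $j$. Form a rectangular array of unit squares, with a column for each first coordinate and a row for each second coordinate that occurs in $Q$, in sorted order. Every square stands for a point of the plane. The squares in $U_i$ are separated from the others by a monotone lattice path from the top left corner of the array to the bottom right corner. For $W_j$, there is such a path from the bottom left to the top right. The two paths have a common vertex. Draw the vertical and the horizontal line through it. The upper right quadrant is inside $U_i$ and the lower left one is outside. The upper left quadrant is inside $W_j$ and the lower right one is outside. So one of the two sets is constant on each quadrant.

Draw these lines for all $i$ and $j$. A cell lies in one quadrant for every $(i,j)$. Hence, if some $U_i$ is not constant on it, then every $W_j$ is.
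\end{proof}

The next algorithm keeps a few representative partial selections, a technique familiar from parameterized algorithms~\cite{Mon85,BTV13}. \Cref{lem:grid} is what bounds their number.

\begin{lemma}\label{lem:select}
In $2^{O(m^5)}n^{O(m^2)}N^{O(1)}$ time, we can find a feasible selection or report that there is none.
\end{lemma}
\begin{proof}
\emph{Order.} Let $u_\theta$ be the unit vector of angle $\theta$, measured from a direction that is not normal to any of the boundaries. Sort the choices so that their normals are $u_{\theta_1},\dots,u_{\theta_N}$, with $0<\theta_1\le\dots\le\theta_N<\pi$. In round $t$, the choices $1,\dots,t$ are \emph{early}, the others are \emph{late}, and we give a point $p$ the coordinates $(\langle p,u_0\rangle,\langle p,u_{\theta_t}\rangle)$. An early normal is a nonnegative combination of $u_0$ and $u_{\theta_t}$, so an early half-plane is NE-closed or has an NE-closed complement. A late normal is a nonnegative combination of $-u_0$ and $u_{\theta_t}$, so a late half-plane is NW-closed or has an NW-closed complement.

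Let $\sigma$ be a selection for the early choices and $\tau$ one for the late choices. Write $\sigma(p)$ and $\tau(p)$ for the types that they give to $p$. Together they give the type $\sigma(p)\cup\tau(p)$. For each color, take the union of the NE-closed half-planes of that color in $\sigma$, and the intersection of the complements of the other half-planes of that color in $\sigma$. These $2m$ sets are NE-closed, and $\sigma(p)$ is determined by which of them contain $p$. In the same way, $\tau(p)$ is determined by $2m$ NW-closed sets. By \cref{lem:grid},
\begin{quote}
($*$) some grid with at most $4m^2$ lines in each direction has the property that, in every cell, all points have the same $\sigma(p)$ or all points have the same $\tau(p)$.
\end{quote}

\emph{Signatures.} A \emph{signature} of round $t$ is a grid with at most $4m^2$ lines in each direction that avoid the points, together with a label $(\mathrm{early},S)$ or $(\mathrm{late},S)$ on every cell, where $S$ is a set of colors. A line has at most $n+1$ combinatorially distinct positions, so there are $2^{O(m^5)}n^{O(m^2)}$ signatures. An early selection $\sigma$ \emph{matches} a signature if
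\begin{itemize}
\item $\sigma(p)=S$ for every point $p$ in a cell labeled $(\mathrm{early},S)$, and
\item $\sigma(p)\cup S\in\mathcal L_p$ for every point $p$ in a cell labeled $(\mathrm{late},S)$.
\end{itemize}

\emph{Algorithm.} Let $\mathcal R_0$ contain only the empty selection. In round $t$, extend every member of $\mathcal R_{t-1}$ in both ways by choice $t$. For every signature that is matched by some extension, put one such extension in $\mathcal R_t$. At the end, test the members of $\mathcal R_N$ for feasibility. Since $|\mathcal R_t|$ is at most the number of signatures, the time bound follows.

\emph{Invariant.} Suppose that a feasible selection exists. We show by induction that some member of $\mathcal R_t$ can be completed to a feasible selection. This is clear for $t=0$. In round $t$, the induction hypothesis gives an extension $\sigma$ and a late selection $\tau$ that together are feasible. Take the grid of ($*$). Label a cell $(\mathrm{early},S)$ if $\sigma(p)=S$ for all its points, and otherwise $(\mathrm{late},S)$, where $S$ is the common value of $\tau(p)$. Then $\sigma$ matches this signature, so some $\sigma'\in\mathcal R_t$ matches it too. In an early cell, $\sigma'(p)\cup\tau(p)=\sigma(p)\cup\tau(p)\in\mathcal L_p$. In a late cell, $\sigma'(p)\cup\tau(p)=\sigma'(p)\cup S\in\mathcal L_p$. Hence $\tau$ completes $\sigma'$.
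\end{proof}

\begin{proof}[Proof of \cref{thm:exact}]
By trying the sizes in increasing order, it suffices to find a solution of size at most $k$ whenever one of size exactly $k$ exists.

\emph{Guesses.} We try all values $\ell_1,\dots,\ell_k$ among the lengths of the pairs of $A\otimes B$. We also try all families $\mathcal F_A,\mathcal F_B$ of subsets of $\{1,\dots,k\}$ such that $|S\cap S'|\ge1$ for all $S\in\mathcal F_A$ and $S'\in\mathcal F_B$. In the partition version, we require $|S\cap S'|=1$. There are at most $n^{2k}2^{2^{k+1}}$ guesses.

Each guess defines an instance of half-plane selection on the lifted points, with the $2k$ colors $(i,A)$ and $(i,B)$. For every $i$ and every $\ell_i$-conflict $\{x,y\}$, there is a choice between the half-planes $h_x$ and $h_y$ of \cref{lem:conflict}. The color of $h_x$ is $(i,A)$ if $x\in A$ and $(i,B)$ if $x\in B$, and likewise for $h_y$. A type is allowed for the lift of $a\in A$ if there is a set $S_a\in\mathcal F_A$ such that the type contains no color $(i,A)$ with $i\in S_a$. The rule for $b\in B$ is symmetric. We solve the instance with \cref{lem:select}.

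\emph{From a selection to dumbbells.} Given a feasible selection, fix sets $S_a$ and $S_b$ as above, and let $X_i=\{a\in A:i\in S_a\}$ and $Y_i=\{b\in B:i\in S_b\}$. For every $\ell_i$-conflict $\{x,y\}$, one of $h_x$ and $h_y$ is picked, and this excludes $x$ or $y$ from $X_i\cup Y_i$. So $\{X_i,Y_i\}$ is $\eps$-separated, unless a side is empty, in which case we drop it. The pair $\{a,b\}$ is covered $|S_a\cap S_b|$ times, so we have a solution.

\emph{From dumbbells to a selection.} Consider a solution $\{X_i,Y_i\}$, $i=1,\dots,k$. Each dumbbell has one side in $A$ and one in $B$, say $X_i\subseteq A$ and $Y_i\subseteq B$. Let $S_a=\{i:a\in X_i\}$ and $S_b=\{i:b\in Y_i\}$. One of the guesses has $\ell_i=\dist(X_i,Y_i)$, $\mathcal F_A=\{S_a:a\in A\}$, and $\mathcal F_B=\{S_b:b\in B\}$. The set $X_i\cup Y_i$ has no $\ell_i$-conflict. By \cref{lem:conflict}, every choice therefore offers a half-plane of color $(i,A)$ that contains no lifted point of $X_i$, or one of color $(i,B)$ that contains no lifted point of $Y_i$. Picking these half-planes gives a feasible selection.
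\end{proof}

\section{Approximation Scheme in the Plane}
\label{sec:plane}

We divide the pairs into independent subproblems by shifting~\cite{HM85}. The subproblems are pairs of quadtree cells of equal level, as in the partition WSPD of~\cite{Fon26}, but with a much weaker separation. The shifts are the diagonal ones of Chan~\cite{Cha98}. We describe the construction in $\R^d$ because \cref{sec:fixed} uses it too.

\subparagraph*{Cells.}
Let $q$ be an odd positive integer and $s_i=2^{-i}$. For a \emph{shift} $j\in\{0,\dots,q-1\}$ and a \emph{level} $i\ge0$, the \emph{cells} of level $i$ are the half-open cubes of the grid with side $s_i$ and origin $(j/q,\dots,j/q)$. For a fixed shift, cells of different levels are nested or disjoint.

\begin{observation}\label{obs:shift}
A set of diameter less than $s_i/q$ meets at most $2^d$ cells of level $i$. For all but at most $d$ shifts, it lies in a single one.
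\end{observation}
\begin{proof}
Along each axis, the grid hyperplanes of shift $j$ have the coordinates $(2^ij+qt)\,s_i/q$ with $t\in\mathbb Z$. As $q$ is odd, every multiple of $s_i/q$ arises from exactly one shift. The projection of the set spans at most one such multiple.
\end{proof}

\subparagraph*{Tiles.}
Fix $K\ge2\sqrt d$, and scale $P$ so that $\diam(P)\le1$. The \emph{level} of a pair $\{x,y\}$ is the least $i$ for which the cells $c\ni x$ and $c'\ni y$ of level $i$ satisfy $\dist(c,c')\ge Ks_i$. Its \emph{tile} is $(P\cap c)\otimes(P\cap c')$. All pairs of this set have the same level and tile, so the tiles partition the pairs. The level is at least $1$, and the test fails at level $i-1$, which gives $\|xy\|<(K+2\sqrt d)s_{i-1}$. Therefore a pair of level $i$ satisfies
\begin{equation}\label{eq:level}
  Ks_i\le\|xy\|<4Ks_i .
\end{equation}

Let $Z=\{X,Y\}$ be $\eps$-separated, with $\ell=\dist(X,Y)$. Then $\diam(X\cup Y)\le(1+2\eps)\ell\le3\ell$. Let $i(Z)$ be the largest integer with $\ell<4Ks_{i(Z)}$, which does not depend on the shift. We have
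\begin{equation}\label{eq:size}
  \diam(X),\,\diam(Y)<4K\eps\,s_{i(Z)}\qquad\text{and}\qquad\diam(X\cup Y)<12K\,s_{i(Z)} .
\end{equation}
The pairs of $Z$ have lengths in $[\ell,3\ell]$, so by~\eqref{eq:level} their levels are between $i(Z)-3$ and $i(Z)$. The \emph{fragments} of $Z$ are the dumbbells $\{X\cap c,Y\cap c'\}$, where $c$ and $c'$ are cells of level $i(Z)$ that meet $X$ and $Y$, respectively. The fragments partition $X\otimes Y$, and the pairs of each fragment lie in one tile.

\begin{observation}\label{obs:split}
Let $\mathcal E$ be a partition of the pairs into unions of tiles. Suppose that every dumbbell of an optimal WSPD has at most $C$ fragments, and that $t$ of these dumbbells cover pairs from more than one part. Then $\sum_{E\in\mathcal E}\sol(E)\le\opt+Ct$.
\end{observation}
\begin{proof}
Replace these $t$ dumbbells by their fragments. Every pair is covered as often as before, and every dumbbell now stays within one part.
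\end{proof}

\begin{theorem}\label{thm:plane}
For $P\subset\R^2$, $\eps\in(0,1)$, and $\delta\in(0,1]$, and for either version of \minwspd, an $\eps$-WSPD of size at most $(1+\delta)\opt$ can be computed in $f(\delta)\,n^{O(1/\delta^8)}$ time.
\end{theorem}
\begin{proof}
Let $q$ be the smallest odd integer with $q\ge64/\delta$. If $\eps>1/(15q)$, then $1/\eps=O(1/\delta)$, and \cref{thm:fixed} below gives the result in $f(\delta)\,n^{O(1/\delta^4)}$ time. So assume $\eps\le1/(15q)$, and set $K=1/(5q\eps)\ge3$. For every shift, we compute a minimum solution for every tile and take the union of these solutions. We output the smallest union.

\emph{Size.} Let $Z$ be a dumbbell of an optimal WSPD. By~\eqref{eq:size}, its sides have diameter less than $s_{i(Z)}/q$. By \cref{obs:shift}, $Z$ has at most $16$ fragments, and it has only one for all but $4$ shifts. Hence, for some shift, at most $4\,\opt/q$ optimal dumbbells meet more than one tile. \Cref{obs:split} bounds the output by $(1+64/q)\opt\le(1+\delta)\opt$.

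\emph{Running time.} Consider a tile of level $i$, and cut each of its two cells into $(8q)^2$ equal squares. Their diameter is $\sqrt2\,s_i/(8q)\le s_i/(5q)=\eps Ks_i$, so the pairs of nonempty squares give a solution with at most $k=(8q)^4$ dumbbells. A line strictly separates the two cells. \Cref{thm:exact} thus solves the tile in $f(\delta)\,n^{O(k^2)}$ time, and $k^2=O(1/\delta^8)$. There are $q$ shifts, each with at most $\binom n2$ tiles.
\end{proof}

\section{Fixed \texorpdfstring{$\eps$}{epsilon} in Every Dimension}
\label{sec:fixed}

In $\R^3$, there is no analogue of \cref{thm:exact} unless P${}={}$NP, as \cref{sec:hard} shows. For fixed $\eps$, we can avoid the difficult subproblems. They contain two dense spots, and there are few enough of them to be paid for by the following bound.

\begin{lemma}[\cite{Fon26bicriteria}]\label{lem:mst}
For $\eps<1$, every $\eps$-WSPD of $n$ points has at least $n-1$ dumbbells.
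\end{lemma}
The reason is that no $\eps$-separated dumbbell covers two edges of a minimum spanning tree.

\begin{theorem}\label{thm:fixed}
Fix $d$. For $P\subset\R^d$, $\eps\in(0,1)$, and $\delta\in(0,1]$, and for either version of \minwspd, an $\eps$-WSPD of size at most $(1+\delta)\opt$ can be computed in $f(d,\eps,\delta)\,n^{O(1/(\delta^2\eps^d))}$ time, where $f$ is nonincreasing in $\eps$.
\end{theorem}

We use the tiles of \cref{sec:plane} with $K=2d/\eps$. The cells of a tile of level $i$ have diameter $\sqrt d\,s_i\le\eps Ks_i$, so every tile is now the set of pairs of one $\eps$-separated dumbbell. By~\eqref{eq:size}, every $\eps$-separated dumbbell has at most $C=(8d+2)^{2d}$ fragments. Let $q$ be the smallest odd integer with $q\ge(2C(d+3)+2)/\delta$, and let
\[
  h=\lceil\log_2(12Kq)\rceil,\qquad\Lambda=2^{d(h+q)},\qquad M=2q(h+q)\Lambda^2 .
\]
Scale $P$ so that $\diam(P)\le2^{-(h+q)}$. Then every pair has level at least $h+q$.

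\subparagraph*{Blocks.}
Following~\cite{Fon26bicriteria}, we shift over the scales as well. For an \emph{offset} $b\in\{0,\dots,q-1\}$, a \emph{band} is a set of levels $\{\beta,\dots,\beta+q-1\}$ with $\beta\equiv b\pmod q$ and $\beta\ge h$. Its \emph{frames} are the cells of level $\beta-h$, and its \emph{fine cells} are those of level $\beta+q-1$. The \emph{block} of a band and one of its frames consists of the pairs that have their level in the band and both points in the frame. A frame has at most $\Lambda$ fine cells, so a block is a union of at most $\Lambda^2$ tiles. The tiles that belong to no block are \emph{loose}. Let $\mathcal E$ be the partition of the pairs into nonempty blocks and loose tiles.

\begin{lemma}\label{lem:blocks}
For some shift and offset, $\sum_{E\in\mathcal E}\sol(E)\le(1+C(d+3)/q)\,\opt$.
\end{lemma}
\begin{proof}
Choose the shift and the offset independently and uniformly, and let $Z=\{X,Y\}$ be a dumbbell of an optimal WSPD. Except for at most $3$ offsets, the levels of all pairs of $Z$ lie in the band that contains $i(Z)$. If this band starts at $\beta$, then~\eqref{eq:size} gives $\diam(X\cup Y)<12Ks_\beta\le s_{\beta-h}/q$. By \cref{obs:shift}, $X\cup Y$ then lies in one frame, except for at most $d$ shifts. So $Z$ stays within one block with probability at least $1-(d+3)/q$, and \cref{obs:split} applies.
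\end{proof}

A cell is \emph{heavy} if it contains more than $M$ points. A block is \emph{bad} if its frame contains at least two heavy fine cells, and \emph{good} otherwise.

\begin{lemma}\label{lem:bad}
For every shift and offset, the bad blocks have at most $\opt/q$ tiles in total.
\end{lemma}
\begin{proof}
The heavy cells form a finite forest under inclusion. Its leaves are disjoint, so it has at most $n/M$ leaves, and hence at most $n/M$ nodes with two or more children. Charge a bad block to the lowest common ancestor of two of its heavy fine cells. This is such a node, it lies in the frame, and its level is between $\beta-h$ and $\beta+q-1$. A node is therefore charged from at most $h+q$ bands, and once from each. The number of tiles in bad blocks is at most $\Lambda^2(h+q)n/M=n/(2q)$, which is at most $\opt/q$ by \cref{lem:mst}.
\end{proof}

\begin{lemma}\label{lem:good}
For a good block $E$, a solution of size at most $(1+1/q)\sol(E)$ can be computed in $f(d,\eps,\delta)\,n^{O(1/(\delta^2\eps^d))}$ time.
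\end{lemma}
\begin{proof}
Let $H$ be the set of points in the heavy fine cell of the frame, or $H=\emptyset$ if there is none. Let $Q$ be the set of the other points in the frame, so that $|Q|\le\Lambda M$. No pair of $E$ has both points in $H$. Since $H$ lies in one fine cell, \eqref{eq:level} gives
\begin{equation}\label{eq:tiny}
  \diam(H)\le\eps\|xy\|\qquad\text{for all }\{x,y\}\in E .
\end{equation}

\emph{Few dumbbells meet $H$.} Let $t=q\lceil8K+2\rceil^d$. By~\eqref{eq:level}, at most $t/q$ tiles of each level involve $H$. Hence the pairs of $E$ with a point in $H$ can be partitioned into at most $t$ $\eps$-separated dumbbells. Take a minimum solution for $E$. If more than $qt$ of its dumbbells meet $H$, remove $H$ from all of them and add these at most $t$ dumbbells. In this case $t<\sol(E)/q$. So there is a solution of size at most $(1+1/q)\sol(E)\le2\Lambda^2$ in which at most $qt$ dumbbells meet $H$. Each of them meets $H$ in only one side.

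\emph{Guesses.} A guess is a list of at most $2\Lambda^2$ pairs $(X_i,Y_i)$ of disjoint subsets of $Q$. At most $qt$ indices are declared \emph{open}, and each open index has a value $\ell_i$ that is the length of a pair of $E$. We keep the guess if the following conditions hold.
\begin{itemize}
\item The sets $X_i\otimes Y_i$ have as their union the pairs of $E$ inside $Q$, and they are disjoint in the partition version.
\item If $i$ is not open, then $\{X_i,Y_i\}$ is an $\eps$-separated dumbbell.
\item If $i$ is open, then $Y_i\ne\emptyset$, both sets have diameter at most $\eps\ell_i$, and all pairs of $X_i\otimes Y_i$ have length at least $\ell_i$. Here $X_i$ may be empty.
\end{itemize}
A point $x\in H$ is \emph{eligible} for an open index $i$ if it is within distance $\eps\ell_i$ of every point of $X_i$ and at distance at least $\ell_i$ from every point of $Y_i$. For each $x\in H$, we search for a set $I_x$ of indices for which $x$ is eligible and such that $\bigcup_{i\in I_x}Y_i=\{y:\{x,y\}\in E\}$. In the partition version, this union must be disjoint. If all searches succeed, we add every $x$ to the sets $X_i$ with $i\in I_x$ and drop the pairs with an empty side. By~\eqref{eq:tiny}, any two points added to $X_i$ are within distance $\eps\ell_i$. So the result is a solution for $E$. We return the smallest one found.

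The solution of the previous paragraph yields a guess on which all searches succeed: remove $H$ from its dumbbells, declare open those that met $H$, and let $\ell_i$ be the original distance between their sides. There are $f(d,\eps,\delta)\,n^{2qt}$ guesses, each search tries at most $2^{qt}$ sets, and $qt=O(1/(\delta^2\eps^d))$.
\end{proof}

\begin{proof}[Proof of \cref{thm:fixed}]
For each shift and offset, we use one dumbbell for every loose tile and for every tile of a bad block, and we apply \cref{lem:good} to the good blocks. By \cref{lem:blocks,lem:bad,lem:good}, the best of these $q^2$ WSPDs has size at most
\[
  \Bigl(1+\frac1q\Bigr)\Bigl(1+\frac{C(d+3)}q\Bigr)\opt+\frac{\opt}q\le(1+\delta)\opt .
\]
There are at most $\binom n2$ blocks, and all the constants are nonincreasing in $\eps$.
\end{proof}

\section{Hardness in Three Dimensions}
\label{sec:hard}

\begin{theorem}\label{thm:hard}
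For every $d\ge3$ and $\delta>0$, it is NP-hard to approximate either version of \minwspd in $\R^d$ within a factor $4/3-\delta$. The factor $10/9-\delta$ is NP-hard even if $1/\eps$ and all coordinates are integers bounded by a polynomial in $n$.
\end{theorem}

It suffices to consider $d=3$. For a finite $A\subset\R^3$, let $\chi(A)$ be the least number of sets of diameter at most $1$ that partition $A$. This is the chromatic number of the \emph{far graph} of $A$, which joins the points at distance more than $1$. We first show that deciding $\chi(A)\le3$ is NP-hard, through a coloring problem on a grid. We then combine many copies of $A$, in the spirit of the padding that Buchin et al.~\cite{BCHKLPRW26} use in general metrics.

\subsection{Grid Coloring}

An instance of \emph{grid coloring} is a set $T\subseteq\{1,\dots,W-1\}^2$ of vertices, with $W$ given in unary. Each vertex has a list of allowed colors from $\{1,2,3\}$, and there are constraints of two kinds.
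\begin{itemize}
\item A \emph{$c$-constraint}, for $c\in\{2,3\}$, joins two vertices of a row with no vertex between them. It forbids that one gets color $1$ and the other color $c$.
\item A \emph{vertical constraint} joins two vertices $(j,r)$ and $(j,r+1)$. It forbids that the lower one gets color $2$ and the upper one color $3$.
\end{itemize}

\begin{lemma}\label{lem:gridcol}
Deciding whether a grid coloring instance has a valid coloring is NP-hard.
\end{lemma}
\begin{proof}
We reduce from planar monotone rectilinear 3SAT, which is NP-hard~\cite{dBK12}. In that problem, the variables are disjoint segments of a horizontal line. Each clause has at most three literals, which are all positive or all negative. It is drawn as a horizontal segment above the line in the first case and below it in the second. Vertical \emph{legs} join the clauses to their variables without crossings.

By doubling legs, we give every clause exactly three. Only the order of the legs within each half-plane matters. So we may assume that, on every variable, the upward legs are to the left of the downward legs. Draw the formula on a polynomial grid, with free columns between the legs.

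\emph{Variables.} On the segment of a variable, put a vertex with list $\{1,2\}$ at each upward leg, then a \emph{switch} with list $\{2,3\}$, and then a vertex with list $\{1,3\}$ at each downward leg. Join consecutive vertices by $2$-constraints up to the switch and by $3$-constraints from the switch on. If the switch has color $2$ (false), all vertices to its left must have color $2$, and those to its right may have color $1$. If it has color $3$ (true), all vertices to its right must have color $3$, and those to its left may have color $1$.

\emph{Legs.} Put a vertex with list $\{2,3\}$ at every interior grid point of a leg, and vertical constraints along the whole leg. If an upward leg starts with color $2$, then its interior has color $2$ and its top cannot have color $3$, while the other two colors are possible. If it starts with color $1$, we can give its interior color $3$, and its top is unrestricted.

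\emph{Clauses.} A positive clause has four vertices $a,b,w,c$, from left to right, where $a,b,c$ are the tops of its legs. Their lists are $\{1,3\}$, $\{1,2,3\}$, $\{2,3\}$, and $\{1,3\}$. There are $2$-constraints on $ab$ and $bw$ and a $3$-constraint on $wc$. If none of $a,b,c$ has color $3$, then $a$ and $c$ have color $1$. This forces color $1$ on $b$ and color $3$ on $w$, which violates the constraint on $wc$. On the other hand, the colorings $(3,2,2,1)$, $(1,3,2,1)$, and $(1,1,3,3)$ are valid, and they use color $3$ on just one leg, which can be any of the three. So the clause can be colored if and only if one of its variables can supply color $3$, which requires its switch to be true.

Negative clauses and their legs are obtained by exchanging up with down and color $2$ with color $3$. Hence a valid coloring exists if and only if the formula is satisfiable.
\end{proof}

\subsection{Three Clusters}

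\subparagraph*{The graph.}
From an instance built in \cref{lem:gridcol}, we construct a graph $G$ with six nonempty classes of vertices, $T$, $F_1$, $F_2$, $F_3$, $S_2$, and $S_3$.
\begin{itemize}
\item For every $v\in T$ and every color $c$ missing from its list, $F_c$ has a vertex adjacent to $v$. Each $F_c$ also has one vertex without neighbors in $T$.
\item For every $c$-constraint, $S_c$ has a vertex adjacent to its two vertices.
\item For every vertical constraint, $S_2$ has a vertex adjacent to the lower vertex and $S_3$ has a vertex adjacent to the upper vertex. These two new vertices are adjacent.
\item All edges are present between any two of $F_1,F_2,F_3$, between $S_2$ and $F_3$, and between $S_3$ and $F_2$.
\end{itemize}
In a proper $3$-coloring of $G$, we may name the colors so that all of $F_c$ has color $c$. This enforces the lists and restricts $S_c$ to the colors $1$ and $c$. The vertex of a $c$-constraint can then be colored exactly when the constraint holds. The two vertices of a vertical constraint can be colored unless both are forced to color $1$, which happens exactly when the constraint is violated. So $G$ is $3$-colorable if and only if the instance has a valid coloring. Let $m$ be the number of vertices of $G$, and let $N=m^3$.

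We realize $G$ by perturbing points that are at distance exactly $1$. Perturbations of this kind were used for unit ball graphs in dimensions $4$ and $5$~\cite{Bon21,KPS24}.

\begin{lemma}\label{lem:embed}
In polynomial time, we can compute a set $A\subset\R^3$ of at most $m$ points and a number $\gamma\in(0,1)$ with the following properties.
\begin{enumerate}
\item $\chi(A)\le3$ if and only if $G$ is $3$-colorable.
\item No two points of $A$ have their distance in $[1-\gamma,1+\gamma]$.
\item $A$ consists of six nonempty groups, each within distance $1/(100N)$ of its own \emph{site}. The sites have norm at most $1$ and are at distance at least $1/2$ from each other.
\item $1/\gamma$ and a common denominator of the coordinates are polynomially bounded integers.
\end{enumerate}
In particular, deciding $\chi(A)\le3$ in $\R^3$ is NP-hard.
\end{lemma}
\begin{proof}
\emph{Positions.} The \emph{position} of the vertex $(j,r)\in T$ is $(-1)^r(rW+j)$. Positions are distinct nonzero integers. No position lies between those of two consecutive vertices of a row. Hence every vertex $p\notin T$ has an integer interval $[\alpha_p,\beta_p]$ such that its neighbors in $T$ are the vertices with position in that interval. We take $\alpha_p=\beta_p$ if it has one such neighbor, and $[0,0]$ if it has none. If the lower vertex of a vertical constraint has position $z$, then the upper one has position $-z-W\sgn z$.

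\emph{Sites.} The sites lie in the horizontal plane. The site of $T$ is the origin, and the others are the unit vectors
\[
  F_1:(1,0),\quad S_2:\bigl(\tfrac{\sqrt3}2,\tfrac12\bigr),\quad S_3:\bigl(\tfrac{\sqrt3}2,-\tfrac12\bigr),\quad F_2:\bigl(\tfrac5{13},\tfrac{12}{13}\bigr),\quad F_3:\bigl(\tfrac5{13},-\tfrac{12}{13}\bigr).
\]
The sites of $S_2$ and $S_3$ are at distance $1$. The five completely joined pairs of classes have sites at distance more than $1$. The remaining pairs $F_1S_2$, $F_1S_3$, $F_2S_2$, and $F_3S_3$ have sites at distance between $1/2$ and $2/3$.

A vertex $p$ with site $u_p\in\R^2$ is placed at $(u_p+\sigma^2w_p,\ \sigma y_p)$. Here $w_p\in\R^2$ and $y_p\in\R$ are polynomially bounded, and $\sigma>0$ is chosen last. For small $\sigma$, only the pairs with $\|u_pu_{p'}\|=1$ need attention. Their squared distance is
\[
  1+\sigma^2\Phi(p,p')+\sigma^4\|w_pw_{p'}\|^2,\quad\text{where }\Phi(p,p')=2\langle w_p-w_{p'},u_p-u_{p'}\rangle+(y_p-y_{p'})^2 .
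\]
We make $\Phi\ge1/8$ on the edges of $G$ and $\Phi\le-1/8$ on the non-edges.

\emph{Edges to $T$.} A vertex $v\in T$ at position $z$ gets $w_v=(2z^2,0)$ and $y_v=z$. For $p\notin T$, let $\kappa_p=4\langle u_p,(1,0)\rangle-1$, which is more than $1/2$. Then
\[
  \Phi(p,v)=-\kappa_pz^2-2y_pz+y_p^2+2\langle w_p,u_p\rangle .
\]
Set $y_p=-\kappa_p(\alpha_p+\beta_p)/2$, and choose $\langle w_p,u_p\rangle$ so that
\[
  \Phi(p,v)=\kappa_p\bigl(z-\alpha_p+\tfrac12\bigr)\bigl(\beta_p+\tfrac12-z\bigr).
\]
For integers $z$, this is at least $1/8$ on $[\alpha_p,\beta_p]$ and at most $-1/8$ elsewhere. For $p\in F_c$, we take $w_p$ parallel to $u_p$.

\emph{Edges between $S_2$ and $S_3$.} Both classes have $\kappa_p=\kappa=2\sqrt3-1$. For $p$ in one of them, let $\bar u_p$ be the site of the other, and let $a_p=2\langle w_p,u_p-\bar u_p\rangle+y_p^2$. The vectors $u_p$ and $u_p-\bar u_p$ are linearly independent, so we can still choose $a_p$ freely. For $p\in S_2$ and $p'\in S_3$, we have $\Phi(p,p')=a_p+a_{p'}-2y_py_{p'}$.

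Consider a vertical constraint whose lower vertex has position $z$. Its vertices $p\in S_2$ and $p'\in S_3$ have $y_p=-\kappa z$ and $y_{p'}=\kappa(z+W\sgn z)$. We set $a_p=\kappa^2(1/2-z^2-2W|z|)$ and $a_{p'}=-\kappa^2z^2$. If $p\in S_2$ and $p'\in S_3$ come from vertical constraints with lower positions $z$ and $\zeta$, then
\[
  \Phi(p,p')=\kappa^2\Bigl(\tfrac12-(z-\zeta)^2-2W\bigl(|z|-z\sgn\zeta\bigr)\Bigr).
\]
This equals $\kappa^2/2$ if $z=\zeta$, that is, if the two constraints are the same, and it is at most $-\kappa^2/2$ otherwise. For the vertices of $2$-constraints and $3$-constraints, we take $a_p$ so negative that $\Phi\le-1$ against the whole other class. A polynomially bounded value suffices.

\emph{Rounding.} Let $1/\sigma$ be a sufficiently large polynomial. Then the far graph is $G$, every squared distance differs from $1$ by at least $\sigma^2/16$, and every point is within $1/(200N)$ of its site. Rounding the coordinates to a sufficiently fine polynomial grid preserves the far graph and gives properties 2 to 4. Vertices placed at the same point have the same neighbors, so merging them does not affect colorability.
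\end{proof}

\subsection{From Clusters to Dumbbells}

\begin{proof}[Proof of \cref{thm:hard}]
Let $A$ and $\gamma$ be given by \cref{lem:embed}, let $\chi=\chi(A)$, and let $e=(1,0,0)$. The points of $A$ have norm at most $2$. We may assume that $m$ is large in terms of $\delta$.

We use the following fact twice. Let $A'=r(e+\eps A)$, and let $B'$ be a set of diameter at most $(1-\gamma)\eps r$ such that all pairs of $A'\otimes B'$ have length in $[(1-\gamma)r,(1+\gamma)r]$. Then
\begin{equation}\label{eq:chi}
  \sol(A'\otimes B')=\chi\quad\text{in both versions.}
\end{equation}
Indeed, by property~2, a dumbbell $\{X,Y\}$ with $X\subseteq A'$ and $Y\subseteq B'$ is $\eps$-separated exactly when $X$ is the image of a subset of $A$ of diameter at most $1$. The sides $X$ of a solution cover $A'$, so at least $\chi$ are needed. The $\chi$ clusters of $A'$, each paired with all of $B'$, form a solution.

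\emph{The factor $4/3$.} Let $\lambda=10/\gamma$ and $\eps=\lambda^{-(N+1)}$. Let $P$ be the union of the copies $A_i=\lambda^i(e+\eps A)$ for $i=1,\dots,N$. All numbers have polynomially many bits. Since $\diam(P)\le2\lambda^N$, a side of an $\eps$-separated dumbbell has diameter at most $2/\lambda$, so it lies in one copy. For $j<i$, the lengths of the pairs of $A_i\otimes A_j$ differ from $\lambda^i$ by at most $\lambda^{i-1}+4\eps\lambda^i\le\gamma\lambda^i$. Moreover, $\diam(A_j)\le4\eps\lambda^{i-1}\le(1-\gamma)\eps\lambda^i$, as we may assume $\gamma\le1/2$. So~\eqref{eq:chi} applies to $A_i\otimes A_j$. The pairs inside the copies need at most $N\binom m2\le\binom N2/m$ dumbbells. Therefore
\[
  \chi\binom N2\le\opt\le\Bigl(\chi+\frac1m\Bigr)\binom N2 .
\]
An approximation within $4/3-\delta$ distinguishes $\chi\le3$ from $\chi\ge4$.

\emph{The factor $10/9$.} Let $\theta=\gamma/(60N)$, $\eps=\theta/10$, and $r_i=1+i/(10N)$. Let $P$ consist of the copies $A_i=r_i(e+\eps A)$ for $i=1,\dots,N$ and of the set $B=\{-j\theta e:j=1,\dots,6N\}$. Since $\diam(P)\le2$, a side of an $\eps$-separated dumbbell has diameter less than $\theta$. So it is a single point of $B$ or a subset of one copy.

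The pairs inside $B$ need $\binom{6N}2$ dumbbells. By~\eqref{eq:chi}, each set $A_i\otimes\{b\}$ with $b\in B$ needs $\chi$. For $i\ne j$, the pairs of $A_i\otimes A_j$ have lengths in $[1/(20N),1/9]$. By property~3, the six groups of a copy have diameter at most $\eps/(20N)$ and are more than $\eps/9$ apart. Hence $A_i\otimes A_j$ needs exactly $36$ dumbbells. In total,
\[
  \opt=\binom{6N}2+6N^2\chi+36\binom N2+O(Nm^2)=\bigl(36+6\chi+O(1/m)\bigr)N^2 .
\]
The main term is at most $54N^2$ if $\chi\le3$ and at least $60N^2$ otherwise. By property~4, $1/\eps$ is a polynomially bounded integer, and so are the coordinates after scaling.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Assuming P${}\ne{}$NP, and with $\eps$ in the input, \minwspd has a PTAS in $\R^d$ if and only if $d\le2$. With $\eps$ fixed, it has a PTAS in every fixed dimension. Both statements hold for covers and for partitions. The difference between two and three dimensions already appears with a constant number of dumbbells between two distant sets, a problem that is polynomial in the plane and NP-hard in space.

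\subparagraph*{Open problems.}
The NP-hardness of~\cite{BCHKLPRW26} excludes a planar scheme for covers that is polynomial in $1/\delta$, unless P${}={}$NP. We do not know whether the time can be $f(\delta)\,n^{O(1)}$. In $\R^3$, the best factor for covers lies between $4/3$ and $16$. What is its value, and how fast does it grow with the dimension?

\end{document}
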